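\documentclass{article}

\usepackage[letterpaper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of convergence for the noisy min-max game on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Two players take turns moving a token down the $d$-ary tree, whose edges carry independent uniform $\pm1$ cookies.
  One player maximizes the sum of the collected cookies and the other minimizes it.
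  Angel, Ray and Spinka proved that the value of the $n$-round game is tight with doubly exponential tails for $d\ge2$, converges in distribution for $d\ge3$, and converges almost surely for $d\ge15$.
  Their proof uses a Peierls argument and a computer-assisted contraction estimate.

  We give a short elementary proof that needs neither.
  It also gives more: almost-sure convergence for $d\ge8$, and convergence in distribution for every $d\ge2$, including the binary tree, which they left open.
\end{abstract}

\section{Introduction}

Give each edge of the infinite rooted $d$-ary tree $\T_d$ a \textbf{cookie}, equal to $+1$ or $-1$ according to an independent fair coin.
A token starts at the root $\rho$.
Two players, who see all the cookies, alternately move it to a child of its current position, making $n$ moves each.
The first player wants the sum of the cookies on the token's path to be large, and the second wants it to be small.
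The sum obtained under optimal play is the \textbf{value} $V_n$.

We prove the following three results.

\begin{thm}\label{thm:tight}
  For every $d\ge2$ there is a $c>0$ such that $\sup_n\P(|V_n|\ge2k)\le e^{-cd^k}$ for all large $k$.
  In particular, the sequence $(V_n)$ is tight.
\end{thm}

\begin{thm}\label{thm:law}
  For every $d\ge2$, the sequence $(V_n)$ converges in distribution.
\end{thm}

\begin{thm}\label{thm:as}
  For every $d\ge8$, the sequence $(V_n)$ converges almost surely.
\end{thm}

These contain the main results of Angel, Ray and Spinka \cite[Theorems 1.1--1.3]{ARS}, which are Theorem~\ref{thm:tight}, Theorem~\ref{thm:law} for $d\ge3$, and Theorem~\ref{thm:as} for $d\ge15$.
The case $d=2$ of Theorem~\ref{thm:law} solves \cite[Problem 6.1]{ARS}.
The proofs are self-contained, and references are given only for attribution.

\subsection{Background}

Pearl \cite{Pearl} analyzed min-max trees with independent values on the leaves.
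The model with random increments on the edges was studied by Devroye and Kamoun \cite{DK}, who proved a law of large numbers.
For the binary tree, Sire \cite{Sire} predicted a limiting profile with doubly exponential tails from a traveling wave ansatz and numerics.

The closest work is \cite{ARS}.
There, almost-sure convergence comes from a Peierls estimate and an isoperimetric inequality, which show that the vertices with atypical values do not percolate.
Convergence in law for $3\le d\le14$ is checked one degree at a time: interval arithmetic follows the distribution for hundreds of rounds and then bounds a conjugate of the derivative of the recursion.
Tightness for $d\ge3$ is deduced from convergence, and $d=2$ is treated by a separate argument credited to Janson.
That paper also studies fixed points and large-$d$ asymptotics, which we do not revisit.

Several ideas below are borrowed.
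The reflection $x\mapsto-1-x$ and the comparison of games whose lengths differ by one move both appear in \cite{ARS}.
Section~\ref{sec:tight} adapts Janson's argument \cite[Section 3.2]{ARS} to all $d$, and passes from tightness to the tail bound as in \cite[Proposition 3.1]{ARS}.
Counting sign changes for a solution started from a step function goes back to Kolmogorov, Petrovskii and Piskunov \cite{KPP}.
Ducrot, Giletti and Matano \cite{DGM} use this to compare two limit points of a reaction-diffusion equation, and Lemma~\ref{lem:ordered} is a discrete analogue.
Finally, the contradiction that proves Theorem~\ref{thm:law} is modeled on the non-ordering principle for limit sets of monotone dynamical systems; see Hirsch and Smith \cite{HS}.
Proposition~\ref{prop:sub} takes the place of the strong monotonicity assumed in that theory.

\subsection{Notation and the recursion}

Write $N(v)$ for the set of children of $v$, and $X_u$ for the cookie on the edge from $u$ to its parent.
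Call a vertex even or odd according to its height.
Formally, $V_n=V_n(\rho)$, where $V_n(v)=0$ at height $2n$, and at smaller heights $V_n(v)$ is the maximum (for even $v$) or minimum (for odd $v$) of $X_u+V_n(u)$ over $u\in N(v)$.

We use the negamax form of the game \cite{KM}, in which both players obey the same rule.
Put $\eta_u=(1-X_u)/2$ for odd $u$ and $\eta_u=(1+X_u)/2$ for even $u\ne\rho$.
These variables are i.i.d.\ and uniform on $\{0,1\}$.
For all vertices $v$, define
\begin{equation}\label{eq:U}
  U_0(v)=0,\qquad U_{m+1}(v)=-\min_{u\in N(v)}\big(\eta_u+U_m(u)\big).
\end{equation}
By induction on $m$, a vertex $v$ at height $2n-m$ has $V_n(v)=2U_m(v)$ if it is even, and $V_n(v)=-1-2U_m(v)$ if it is odd.
Writing $U_m=U_m(\rho)$, we thus have
\[ V_n=2U_{2n}. \]

For $j\in\Z$ and $x\in[0,1]$, let
\[
  G_m(j)=\P(U_m\ge j),\qquad \bar G_m(j)=\frac{G_m(-j)+G_m(1-j)}2,\qquad \varphi(x)=1-x^d .
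\]
We have $U_{m+1}<j$ exactly when $\eta_u+U_m(u)\ge1-j$ for all $u\in N(\rho)$.
These $d$ events are independent and each has probability $\bar G_m(j)$, so
\begin{equation}\label{eq:one}
  G_{m+1}(j)=\varphi\big(\bar G_m(j)\big).
\end{equation}
Applying this twice gives $G_{m+2}=\Psi G_m$, where for $G\in[0,1]^\Z$,
\begin{equation}\label{eq:two}
  \Psi G(j)=\varphi\left(\frac12\,\varphi\Big(\frac{G(j-1)+G(j)}2\Big)+\frac12\,\varphi\Big(\frac{G(j)+G(j+1)}2\Big)\right).
\end{equation}
The map $\Psi$ is continuous in the sup norm, and $\Psi G(j)$ is strictly increasing in each of $G(j-1)$, $G(j)$ and $G(j+1)$.
Let $f=\varphi\circ\varphi$, an increasing function with $f(x)\le dx^d$.
Since $G_m$ is non-increasing,
\begin{equation}\label{eq:f}
  G_{m+2}(j)\le f\Big(\frac{G_m(j-1)+G_m(j)}2\Big).
\end{equation}
Inequalities between functions on $\Z$ are meant pointwise.

\subsection{Outline of the proofs}

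Section~\ref{sec:compare} records two facts.
One more move changes $U_m$ by at most one, in a direction fixed by the parity of $m$.
Also, differences $G_\ell-G_m$ evolve over a round by a linear map with non-negative coefficients.

The first fact keeps $G_m(2)$ uniformly below the repelling fixed point of $f$, which gives tightness (Section~\ref{sec:tight}).
It also shows that $\P(U_{m+1}\ne U_m)=\|G_{m+1}-G_m\|_1$.
For $d\ge8$ the linear map contracts this norm, and the Borel--Cantelli lemma gives almost-sure convergence (Section~\ref{sec:as}).

Convergence in law (Section~\ref{sec:law}) uses no contraction, so all degrees are treated together.
Because $G_0$ is a step function, any two limit points of $(G_{2n})$ are ordered.
If two of them were distinct, the sequence would travel from the lower to the upper one and also back.
The first trip forces $G_{2n}(0)$ to increase eventually along all arithmetic progressions with some fixed step.
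The second forces it to decrease along those with some other step, and these conclusions are incompatible.

\section{Comparing games of different lengths}\label{sec:compare}

\begin{lemma}\label{lem:alternate}
  For all $m\ge0$ and all $v$, we have $(-1)^m\big(U_m(v)-U_{m+1}(v)\big)\in\{0,1\}$.
\end{lemma}

\begin{proof}
  For $m=0$ this quantity is $\min_{u\in N(v)}\eta_u$.
  Raising each $U_m(u)$ in \eqref{eq:U} by $0$ or $1$ lowers the result by $0$ or $1$, and vice versa.
  The lemma follows by induction.
\end{proof}

\begin{lemma}\label{lem:linear}
  Let $\ell,m\ge0$ and $w=G_\ell-G_m$.
  There are numbers $c_j=c_j(\ell,m)$ such that
  \begin{equation}\label{eq:diff}
    G_{\ell+1}(j)-G_{m+1}(j)=-c_j\big[w(-j)+w(1-j)\big]
  \end{equation}
  and
  \begin{equation}\label{eq:c}
    \tfrac12\,\bar G_m(j)^{d-1}\le c_j\le\tfrac d2\max\{\bar G_\ell(j),\bar G_m(j)\}^{d-1}.
  \end{equation}
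  Consequently $G_{\ell+2}-G_{m+2}=L_{\ell,m}w$, where the linear map $L_{\ell,m}$ acts on $z\in\R^\Z$ by
  \begin{equation}\label{eq:L}
    L_{\ell,m}z(j)=\alpha_j\big[z(j-1)+z(j)\big]+\beta_j\big[z(j)+z(j+1)\big],
  \end{equation}
  with $\alpha_j=c'_jc_{1-j}$, $\beta_j=c'_jc_{-j}$ and $c'_j=c_j(\ell+1,m+1)$.
\end{lemma}

\begin{proof}
  Put $x=\bar G_\ell(j)$ and $y=\bar G_m(j)$.
  By \eqref{eq:one}, the left side of \eqref{eq:diff} is $y^d-x^d$, while the bracket is $2(x-y)$.
  So take $c_j=\frac12(x^{d-1}+x^{d-2}y+\dots+y^{d-1})$, which satisfies \eqref{eq:c}.
  The last assertion is \eqref{eq:diff} applied twice.
\end{proof}

\section{Tightness and the tail bound}\label{sec:tight}

Let $p_k=\sup_mG_m(k)$, and let $t\in(0,1)$ be the unique fixed point of the decreasing function $\varphi$.
Since $U_0,U_1\le0$, we have $G_0(k)=G_1(k)=0$ for $k\ge1$.
This is the base case for the inductions on $m$ in this section and the next.

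\begin{lemma}\label{lem:pin}
  We have $p_1\le t$ and $p_2<t$.
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem:alternate}, $G_{m+1}(1)\le G_m(0)\le\bar G_m(1)$.
  Hence \eqref{eq:one} gives $G_{m+1}(1)\le\varphi(G_{m+1}(1))$, that is, $G_{m+1}(1)\le t$.

  Inserting $G_m(1)\le t$ and $G_m(3)\le G_m(2)$ into \eqref{eq:two}, we get
  \[
    G_{m+2}(2)\le h\big(G_m(2)\big),\qquad\text{where}\quad
    h(x)=\varphi\Big(\tfrac12\varphi\big(\tfrac{t+x}2\big)+\tfrac12\varphi(x)\Big).
  \]
  The function $h$ is increasing, $h(t)=t$, and $h'(t)=\frac34\lambda^2$ with $\lambda=dt^{d-1}$.
  By convexity of $s^{d-1}$ and the identity $1-t=t^d=t\lambda/d$,
  \[
    t=1-t^d=d\int_t^1s^{d-1}\,\mathrm ds\le(1-t)\,\frac{d+\lambda}2=\frac t2\Big(\lambda+\frac{\lambda^2}d\Big).
  \]
  Thus $\lambda+\lambda^2/2\ge2$.
  This forces $\lambda^2>\frac43$, as otherwise $\lambda+\lambda^2/2<\frac43+\frac23$.
  So $h'(t)>1$, and some $x\in(0,t)$ satisfies $h(x)\le x$.
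  By induction, $G_m(2)\le x$ for all $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
  The derivative $f'(x)=d^2(x-x^{d+1})^{d-1}$ equals $1$ at most twice in $[0,1]$, because $x-x^{d+1}$ is strictly concave.
  By Rolle's theorem, $f$ has no fixed points besides $0$, $t$ and $1$.
  As $f'(0)=0$, we have $f(x)<x$ on $(0,t)$, and the iterates of any point of $[0,t)$ tend to $0$.
  By \eqref{eq:f}, $p_{k+1}\le f(p_k)$ for $k\ge0$.
  Lemma~\ref{lem:pin} therefore gives $p_k\to0$.

  Choose $k_0\ge0$ with $dp_{k_0}\le1/e$, and set $c=d^{-k_0}$.
  From $dp_{k+1}\le d^2p_k^d\le(dp_k)^d$ we obtain $p_k\le\frac1de^{-cd^k}$ for $k\ge k_0$.
  For the lower tail, \eqref{eq:one} gives, for $k>k_0$,
  \[ \P(U_{m+1}\le-k)=\bar G_m(1-k)^d\le p_{k-1}^d\le\tfrac1de^{-cd^k}. \]
  Adding the two bounds and recalling that $V_n=2U_{2n}$ proves the theorem.
\end{proof}

\section{Almost-sure convergence for $d\ge8$}\label{sec:as}

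\begin{proof}[Proof of Theorem~\ref{thm:as}]
  Let $\theta=d^2(0.55)^{d-1}$.
  This equals $0.974\ldots$ at $d=8$ and decreases in $d$ from there on, so $\theta<1$.
  If $G_m(1)\le0.1$, then \eqref{eq:f} gives $G_{m+2}(1)\le d(0.55)^d=0.55\,\theta/d<0.1$.
  Hence $G_m(1)\le0.1$ for all $m$, and so $\bar G_m(j)\le0.55$ for all $m$ and all $j\le0$.

  Each of the products $\alpha_j=c'_jc_{1-j}$ and $\beta_j=c'_jc_{-j}$ has a factor with non-positive index.
  By \eqref{eq:c}, this factor is at most $\frac d2(0.55)^{d-1}$ and the other is at most $\frac d2$.
  Thus $\alpha_j,\beta_j\le\theta/4$, and Lemma~\ref{lem:linear} shows that
  \[ D_m:=\sum_{j\in\Z}|G_{m+1}(j)-G_m(j)|\qquad\text{satisfies}\qquad D_{m+2}\le\theta D_m. \]
  By Lemma~\ref{lem:alternate}, $U_{m+1}-U_m$ takes values in $\{-1,0\}$ for even $m$ and in $\{0,1\}$ for odd $m$.
  Therefore
  \begin{equation}\label{eq:D}
    D_m=|\E U_{m+1}-\E U_m|=\P(U_{m+1}\ne U_m).
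  \end{equation}
  These probabilities are summable, so almost surely $U_m$ is eventually constant.
\end{proof}

\begin{remark}
  The proof shows that the limit $V_\infty$ satisfies $\P(V_n\ne V_\infty)\le2\theta^n/(1-\theta)$.
  Since $U_m$ has the same limit along odd and even $m$, it also shows that the limiting value at a child of $\rho$ has the law of $-1-V_\infty$.
  This is the reflection symmetry in \cite[Theorem 1.4(iii)]{ARS}.
\end{remark}

\section{Convergence in law for all $d$}\label{sec:law}

Fix $d\ge2$.
By Theorem~\ref{thm:tight}, every subsequence of $(G_{2n})$ has a further subsequence converging uniformly to the tail function of an integer-valued random variable.
Let $\Omega$ be the set of these limits.
By continuity, $\Psi(\Omega)\subset\Omega$.
We must show that $\Omega$ is a single point, and we deduce this from two statements.

\begin{lemma}\label{lem:ordered}
  If $G,H\in\Omega$, then $G\le H$ or $H\le G$.
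\end{lemma}

\begin{prop}\label{prop:sub}
  There are $\gamma>0$, integers $K,M$, and a function $a\colon\Z\to\R$ with $a(0)>0$ and $a(j)\le-1$ for $|j|\ge K$, such that
  \[ L_{\ell,m}\,a\ge\gamma a\qquad\text{for all }\ell,m\ge M. \]
\end{prop}

The proposition implies that a difference which is positive in a central window stays positive at the origin forever, even if it is slightly negative outside the window.

\begin{proof}[Proof of Theorem~\ref{thm:law} assuming Lemma~\ref{lem:ordered} and Proposition~\ref{prop:sub}]
  Suppose that $G,H\in\Omega$ are distinct.
  By the lemma we may assume that $G\le H$.
  Then $\Psi G\le\Psi H$, and a strict inequality at $j$ spreads under $\Psi$ to $j-1$, $j$ and $j+1$.
  After applying $\Psi$ finitely many times, we may thus assume that $G(j)<H(j)$ for $|j|<K$.
  Since $a(j)+1\le0$ for the remaining $j$, there is an $\eps>0$ with $H-G\ge\eps(a+1)$.

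  Take any even $\ell,m\ge M$ with $\|G_\ell-H\|_\infty\le\eps/2$ and $\|G_m-G\|_\infty\le\eps/2$.
  Then $G_\ell-G_m\ge\eps a$.
  The maps in Lemma~\ref{lem:linear} are linear and preserve order, so the proposition gives, by induction,
  \[ G_{\ell+2s}-G_{m+2s}\ge\eps\gamma^sa\qquad\text{for all }s\ge0. \]
  In particular, $G_{\ell+2s}(0)>G_{m+2s}(0)$ for all $s\ge0$.

  Write $x_n=G_{2n}(0)$.
  Since $G$ and $H$ are both limit points, we may choose $\ell>m$, and we may also choose $\ell<m$.
  The two choices give integers $q,r\ge1$ such that
  \[ x_{n+q}>x_n\qquad\text{and}\qquad x_{n+r}<x_n\qquad\text{for all large }n. \]
  Iterating the first inequality $r$ times and the second $q$ times yields $x_n<x_{n+qr}<x_n$, a contradiction.
\end{proof}

\subsection{Limit points are ordered}

\begin{proof}[Proof of Lemma~\ref{lem:ordered}]
  Say that $w\colon\Z\to\R$ has a \textbf{downcrossing} if $w(i)>0>w(j)$ for some $i<j$.
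  Fix $r\ge0$.
  We show by induction on $m$ that $w_m=G_{m+r}-G_m$ has no downcrossing.

  Since $G_0$ is the indicator of $\{j\le0\}$, we have $w_0(j)\le0$ for $j\le0$ and $w_0(j)\ge0$ for $j\ge1$.
  This settles $m=0$.
  Now suppose that $w_{m+1}(i)>0>w_{m+1}(j)$ with $i<j$.
  By \eqref{eq:diff}, $w_m$ is positive at some $i'\in\{-j,1-j\}$ and negative at some $j'\in\{-i,1-i\}$.
  These points are distinct and $i'\le1-j\le-i\le j'$, so $w_m$ has a downcrossing too.
  This completes the induction.

  Having no downcrossing is preserved under pointwise limits.
  Each of $H-G$ and $G-H$ is a limit of differences $G_\ell-G_m$ with $\ell>m$, so neither has a downcrossing.
  Hence $H-G$ cannot take both signs.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:sub}}

We need two properties of the coefficients of $L_{\ell,m}$.

First, $\alpha_j,\beta_j\to0$ as $|j|\to\infty$, uniformly in $\ell$ and $m$.
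Indeed, by \eqref{eq:c} we have $c_j,c'_j\le\frac d2p_{-j}^{d-1}$, which is at most $\frac d2$ and tends to $0$ as $j\to-\infty$.
Each of $\alpha_j$ and $\beta_j$ has a factor with index at most $1-|j|$, so the property follows.

Second, for each fixed $j$, both $\alpha_j$ and $\beta_j$ are bounded away from $0$ for large $\ell$ and $m$.
By \eqref{eq:c}, it suffices to show that $\liminf_mG_m(i)>0$ for every $i$.
Tightness gives this for all sufficiently negative $i$.
It passes from $i$ to $i+1$ because \eqref{eq:two} and the bounds $1-x\le\varphi(x)\le1$ give
\[ G_{m+2}(i+1)\ge\tfrac12\big(\tfrac12G_m(i)\big)^d. \]

We can therefore choose $\gamma>0$, then $K\ge2$, and then $R\ge3$ and $M$, so that for all $\ell,m\ge M$,
\[
  \alpha_0\ge\gamma,\qquad
  \alpha_j+\beta_j\le\gamma/4\quad\text{for }|j|\ge K,\qquad
  \alpha_j,\beta_j\ge\gamma/R\quad\text{for }|j|<K.
\]
Set
\[ a(j)=R^{K-|j|}-2. \]
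Then $a\ge-2$ everywhere, $a(j)\le-1$ for $|j|\ge K$ with equality at $\pm K$, and $a(j)\ge1$ for $|j|<K$.

For $|j|\ge K$, formula \eqref{eq:L} gives
\[ L_{\ell,m}\,a(j)\ge-4(\alpha_j+\beta_j)\ge-\gamma\ge\gamma a(j). \]
For $|j|<K$, both brackets in \eqref{eq:L} are non-negative when $z=a$, so either term may be dropped.
At $j=0$ we get $L_{\ell,m}\,a(0)\ge\alpha_0[a(-1)+a(0)]\ge\gamma a(0)$.
For $0<|j|<K$, let $j'$ be the neighbor of $j$ closer to $0$.
Then $a(j')\ge Ra(j)$, and keeping the term that contains $a(j')$ gives
\[ L_{\ell,m}\,a(j)\ge\frac\gamma R\,a(j')\ge\gamma a(j). \]
This proves the proposition. \qed

\section{Discussion and open problems}

\paragraph{The binary tree.}
For $d=2$ the recursion has a continuum of fixed points \cite[Theorem 1.4(i)]{ARS}, and it cannot be a contraction near any of them.
The argument of Section~\ref{sec:law} is unaffected by this.
However, it gives no rate of convergence and does not identify the limit.

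\paragraph{Almost-sure convergence for small degrees.}
Almost-sure convergence is conjectured in \cite{ARS} for all $d\ge3$, and Theorem~\ref{thm:as} does not cover $d\le7$.
The identity \eqref{eq:D} holds for every $d$, so it would suffice to answer the following question, which involves only the recursion \eqref{eq:one}, in the affirmative.

\begin{problem}
  Is $\sum_m|\E U_{m+1}-\E U_m|$ finite for $3\le d\le7$?
\end{problem}

\end{document}
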